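\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Num}{\operatorname{Num}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\G}{{\Gamma}}
\newcommand{\bB}{{\bar B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}

\title[Deformation types of affine ruled surfaces]
{Deformation types of affine ruled surfaces via intersection lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

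\thanks{{\it 2020 Mathematics Subject Classification}: 14R05, 14R25, 14J10.\\
\mbox{\hspace{11pt}}{\it Key words}: affine ruled surface, Gizatullin surface,
logarithmic deformation, intersection lattice}


\begin{document}

\begin{abstract}
Flenner, Kaliman and Zaidenberg showed that the deformation class of a normal
affine ruled surface is described by a genus and a weighted tree, the normalized
extended graph. We give a short proof of their theorem, in any characteristic.
The tree is recovered by counting classes of square $-1$ in the intersection
lattice of a completion. Its invariance in families then follows from the
constancy of this lattice, and the matching principle for Gizatullin surfaces
reduces to the involution $e\mapsto F-e$, where $F$ is a boundary curve of
square $0$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Affine surfaces fibered by lines seldom form a moduli space. One can still ask
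which of them deform into each other. For normal affine surfaces with an
$\AA^1$-fibration over an affine curve, and for deformations that can be resolved
and completed simultaneously, the answer was given by Flenner, Kaliman and
Zaidenberg \cite{FKZ}.

Their answer is phrased in terms of a standard completion $(X,D)$ of the minimal
resolution. The ruling extends to a $\PP^1$-fibration of $X$ over a curve of some
genus $g$. Each component of a degenerate fiber that does not lie in $D$ comes from
blowing up a point on a component $C$ of $D$, its \emph{mother component}. Let
$\delta_C$ be the number of those with mother component $C$. The \emph{normalized
extended graph} $\Delta$ records the weighted dual graph of $D$ and the numbers
$\delta_C$. If $D$ is a zigzag, then $\Delta$ has a \emph{reversion}
$\Delta^\vee$. The precise definitions are \ref{standard}, \ref{graph} and
\ref{defeq} below.

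\begin{thm}[{\cite[Theorems 0.1 and 3.6]{FKZ}}]\label{main}
Let $V$ and $V'$ be normal affine ruled surfaces with standard completions $(X,D)$
and $(X',D')$, genera $g$ and $g'$, and normalized extended graphs $\Delta$ and
$\Delta'$. Then $V$ and $V'$ are deformation equivalent if and only if $g=g'$ and
either $\Delta'\cong\Delta$, or $D$ is a zigzag and $\Delta'\cong\Delta^\vee$.
\end{thm}

The original proof, which is the only one we know of, keeps track of the fiber
components as curves. These curves jump in families, and they are replaced by
others when the completion is changed. To control them, \cite{FKZ} constructs
standard completions and rulings in families and factors the latter into relative
blowups. It also quotes Gizatullin's theorem on surfaces with two rulings and the
Danilov--Gizatullin decomposition of birational maps \cite{DaGi}, and proves a
matching principle by an analysis of fibers that is delicate for singular
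surfaces. The existence of deformations is obtained from level structures and the
relative Picard scheme.

We keep track of numerical classes instead. The starting point is that $\delta_C$
is the number of classes of square $-1$ that have intersection number $1$ with $C$
and $0$ with all other components of $D$. This description refers neither to the
ruling nor to the position of the centers of the blowups. So a family need not be
brought into standard form, or even be ruled: it is enough that its intersection
lattice is constant. For a zigzag the same count extends to a function on a sector
of $\ZZ^2$ that does not change under blowups, and this replaces both the
decomposition theorem and the analysis of fibers. For the existence of deformations
we start from a product $\bB\times\PP^1$, so that only points have to be moved.

No result of \cite{FKZ} is used. Apart from textbook material we need only the
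irreducibility of the moduli of curves \cite{DeMu}. Some such input is unavoidable,
as one sees by applying the theorem to products $B\times\AA^1$. We do not recover
the further results of \cite{FKZ} on configuration invariants, complete families
and moduli spaces.

Several of the ideas have earlier sources. Counting classes of square $-1$ against
a chain of spheres is Lisca's way of distinguishing symplectic fillings of lens
spaces \cite{Li}, refined by N\'emethi and Popescu-Pampu \cite{NP}; the same
ambiguity of reversion appears there. Lattices with marked boundary classes are a
standard tool for anticanonical pairs, see \cite{GHK}. Lemma \ref{tworulings} is due
to Gizatullin \cite{Gi} and, for normal surfaces, to Dubouloz \cite{Du}. Lemma
\ref{chains} is a case of results of Daigle \cite{Dai} and of
\cite[Proposition 2.9]{FKZ1}. We include short proofs of both. The curve $F$ in
Lemma \ref{matching} is a fiber of the correspondence fibration of
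\cite[\S 3.3]{FKZ2}, and the tower of blowups in Lemma \ref{connect} follows
\cite[\S 4]{FKZ}. For the related question of whether rulings exist in families see
\cite{GMM, DuKi}.

Section \ref{sec-prelim} contains the definitions and the counting formula. In
section \ref{sec-change} we compare two standard completions of one surface. The
`only if' part of Theorem \ref{main} is proved in section \ref{sec-inv} and the
`if' part in section \ref{sec-fam}.

The ground field $\kk$ is algebraically closed, of any characteristic. An
\emph{affine ruled surface} is a normal affine surface $V$ admitting an
\emph{affine ruling}, that is, a surjection $\pi:V\to B$ onto a smooth affine curve
whose generic fiber is $\AA^1_{\kk(B)}$. In characteristic zero it is the same to
ask this of the general fibers. In every characteristic it is the condition under
which the standard completions in Theorem \ref{main} exist.

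\section{Preliminaries on completions and feathers}\label{sec-prelim}

\begin{sit}\label{facts}
A \emph{completion} of a smooth surface $U$ is a pair $(X,D)$, where $X$ is a smooth
projective surface, $D$ is a normal crossing divisor and $U=X\setminus D$. The dual
graph $\G_D$ is weighted by self-intersection numbers. To \emph{blow up a completion}
means to blow up a point of $D$ and to replace $D$ by its reduced preimage. Any two
completions of $U$ are dominated by a third one through such blowups. Hence if one
of their graphs is a tree then all are. This will be the case throughout, so the
components of $D$ are smooth. We write $\Num X$ for the lattice of divisors modulo
numerical equivalence.

We use the following classical facts on smooth projective surfaces, see e.g.\
\cite{Ba, Mi}.
\begin{enumerate}[(R1)]
\item A smooth rational curve of square $0$ is a fiber of a $\PP^1$-fibration.
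\item Let $\bar\pi:X\to\bB$ be a $\PP^1$-fibration with a section $H$. Then $H$ and
any finite set of fibers support a simple normal crossing divisor whose graph is a
tree. The components of reducible fibers are rational curves of negative square.
Successive contractions of vertical $(-1)$-curves disjoint from $H$ turn $X$ into a
$\PP^1$-bundle. In particular $R^1\bar\pi_*\cO_X=0$.
\item If $X$ is birationally ruled, then $\Num X$ is unimodular of rank
$8\chi(\cO_X)+2-K_X^2$.
\end{enumerate}
\end{sit}

\begin{defi}\label{standard}
Let $V$ be a normal affine surface with minimal resolution $U$. A completion $(X,D)$
of $U$ is a \emph{standard completion} of $V$ if $\G_D$ is a tree with the following
properties.
\begin{enumerate}[(i)]
\item It has a vertex $C_1$ of weight $0$, adjacent to $a\ge1$ extremal vertices
$C_{01},\dots,C_{0a}$ of weight $0$. All other weights are $\le-2$.
\item All components except possibly $C_1$ are rational.
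\end{enumerate}
We put $C_0=\sum C_{0i}$ and let $g$ be the genus of $C_1$. If $g=0$, $a=1$ and
$\G_D$ is linear, then $D=C_0+C_1+\dots+C_n$ has weights $[[0,0,w_2,\dots,w_n]]$
with $n\ge1$, and we call it a \emph{zigzag}.\footnote{In \cite{FKZ} the chain
$[[0,0,0]]$ is a zigzag too. It is its own reversion, so this makes no difference
for Theorem \ref{main}.}
\end{defi}

These are the resolved standard completions of \cite[1.6, 2.12]{FKZ}. By (R1),
$C_{01}$ is a fiber of a $\PP^1$-fibration $\bar\pi:X\to\bB$. The curve $C_1$ is a
section and the rest of $D$ is vertical. Since a reducible fiber contains a
$(-1)$-curve, the $C_{0i}$ are the only fibers contained in $D$. Thus $\bar\pi$
induces an affine ruling $\pi:V\to B=\bB\setminus\bar\pi(C_0)$. Every affine ruling
arises in this way: extend it to a completion, contract the vertical $(-1)$-curves
of the boundary, and adjust $C_1^2$ by elementary transformations over
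$\bB\setminus B$.

\begin{defi}\label{presentation}
A \emph{presentation} of a pair $(X,D)$ is a sequence
$$
(X,D)=(X_m,D_m)\to\dots\to(X_1,D_1)\to(X_0,D_0).
$$
Here $X_0\to\bB$ is a $\PP^1$-bundle, and $D_0$ consists of a section $C_1$ and
finitely many fibers, one of which is denoted $C_{01}$. The map $X_k\to X_{k-1}$
blows up a point $p_k\in D_{k-1}$ outside $C_1\cup C_{01}$, and is of one of two
kinds.
\begin{enumerate}[(a)]
\item A \emph{boundary blowup}: $D_k$ is the reduced preimage of $D_{k-1}$.
\item A \emph{feather blowup}: $p_k$ is a smooth point of $D_{k-1}$, and $D_k$ is the
proper transform of $D_{k-1}$. The exceptional curve is then a \emph{feather
component}, and the component of $D_{k-1}$ through $p_k$ is its \emph{mother
component}.
\end{enumerate}
Curves and their proper transforms are denoted by the same letter. We let $\delta_C$
be the number of feather components with mother component $C$.
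\end{defi}

\begin{lem}\label{exists}
Every standard completion has a presentation.
\end{lem}

\begin{proof}
Contract $X$ to a $\PP^1$-bundle as in (R2), with $H=C_1$, and let $D_k$ be the image
of $D$ in $X_k$. The complete curves in $U$ are exceptional for the minimal
resolution, so none of them is a $(-1)$-curve. Suppose that $X_k\setminus D_k$ is an
open subset of $U$, as it is for $k=m$. Then the curve $E$ contracted by
$X_k\to X_{k-1}$ meets $D_k$. Hence $p_k\in D_{k-1}$, and $X_{k-1}\setminus D_{k-1}$
is again open in $U$. If $E\subseteq D_k$, we have a boundary blowup. Otherwise $E$
meets the connected divisor $D_k$ once and transversally by (R2), and we have a
feather blowup.
\end{proof}

\begin{lem}[Counting Lemma]\label{count}
Given a presentation of $(X,D)$ and a component $C\ne C_{01},C_1$ of $D$, the number
$\delta_C$ equals the number of $e\in\Num X$ with
\begin{equation}\label{eq-count}
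e^2=-1,\qquad e\cdot C=1,\qquad e\cdot G=0\ \text{ for all other components $G$ of $D$.}
\end{equation}
\end{lem}

\begin{proof}
Let $e_k$ be the class of the total transform of the $k$-th exceptional curve. These
classes are pairwise orthogonal, have square $-1$, and form a basis of the orthogonal
complement of $C_{01}$ and $C_1$. So every solution of \eqref{eq-count} is of the
form $\pm e_k$. For a component $G$ of $D$, the number $e_k\cdot G$ is $1$ if $G$
passes through $p_k$, is $-1$ if $G$ is created by the $k$-th blowup, and is $0$
otherwise. Thus for a boundary blowup $e_k$ has nonzero intersection with at least
two components. For a feather blowup it has intersection $1$ with the mother
component and $0$ with the others.
\end{proof}

In particular $\delta_C$ does not depend on the choice of contractions in Lemma
\ref{exists}.

\begin{defi}[{cf.\ \cite[3.2]{FKZ}}]\label{graph}
The \emph{normalized extended graph} $\Delta$ of a standard completion is $\G_D$ with
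$\delta_C$ new extremal vertices of weight $-1$ attached to each vertex $C$. For a
zigzag, the \emph{reversion} $\Delta^\vee$ is obtained by reversing the order of the
pairs $(w_2,\delta_{C_2}),\dots,(w_n,\delta_{C_n})$.
\end{defi}

\begin{exa}
Perform a feather blowup on a fiber $C_2$, then a boundary blowup on $C_2$ creating
$C_3$, and then a feather blowup on $C_3$. If the second center lies on the first
feather component, then this component ends up attached to $C_3$ rather than to
$C_2$. This is the jump of \cite[Example 2.27]{FKZ}. The lattice does not notice it:
in either case $C_2=C_0-e_1-e_2$ and $C_3=e_2-e_3$, and the classes counted for $C_2$
and $C_3$ are $e_1$ and $e_3$.
\end{exa}

\section{Change of the standard completion}\label{sec-change}

In this section $(X,D)$ and $(X',D')$ are standard completions of the same surface
$V$, with rulings $\pi:V\to B$ and $\pi':V\to B'$. We prove the following statement
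(cf.\ \cite[Theorem 3.5]{FKZ}).

\begin{thm}\label{change}
We have $g=g'$, and either $\Delta'\cong\Delta$, or $D$ is a zigzag and
$\Delta'\cong\Delta^\vee$. If $D$ is a zigzag, then $V$ has a standard completion with
normalized extended graph $\Delta^\vee$.
\end{thm}

\subsection{Comparing two rulings}

\begin{lem}\label{sameruling}
If $\pi$ and $\pi'$ have the same general fibers, then $g=g'$ and
$\Delta\cong\Delta'$.
\end{lem}

\begin{proof}
We may identify $B$ with $B'$, so $g=g'$ and $a=a'$. Resolve the birational map
$X\setminus C_0\dashrightarrow X'\setminus C'_0$ over $B$ by blowups outside $U$, in
such a way that no $(-1)$-curve is contracted in both directions. A $(-1)$-curve
contracted in one direction would be the proper transform of a vertical boundary
component over $B$ on the other side. These components have weight $\le-2$, so there
is no such curve. Hence the map is an isomorphism. All centers of a presentation lie
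over $B$, and so $\Delta\cong\Delta'$.
\end{proof}

\begin{lem}\label{tworulings}
If $\pi$ and $\pi'$ have different general fibers, then $D$ and $D'$ are zigzags.
\end{lem}

\begin{proof}
A general fiber $\ell\cong\AA^1$ of $\pi'$ dominates $B$. Hence $B\cong\AA^1$, so that
$g=0$ and $a=1$, and the point at infinity of $\ell$ lies on $C_0$. Symmetrically,
$B'\cong\AA^1$, and $\pi'$ tends to $\infty$ along a general fiber of $\pi$.

The base points of $\pi'$ on $X$ thus lie on $C_0$. Resolve them to get a completion
$(Z,D_Z)$ with a $\PP^1$-fibration extending $\pi'$. The only horizontal component of
$D_Z$ is a section $H$, which lies over $C_0$. So the connected curve $D-C_0$ is
contained in one fiber $\Phi$. As it contains $C_1$, this is the fiber over $\infty$,
whence $\Phi\subseteq D_Z$.

Suppose that $\G_D$ has a branching vertex $C$. At least two branches at $C$ do not
contain $C_0$. They are untouched in $Z$, so their weights are $\le-2$ and they meet
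the rest of $D_Z$ only in $C$. Now contract $\Phi$ to an irreducible fiber as in (R2).
No curve of these two branches can be contracted before $C$ is. So $C$ keeps three
neighbors in $H+\Phi$, one in each of the two branches and one on the way to $H$. Since
normal crossings are preserved, $C$ cannot be contracted either. This is a
contradiction. Thus $D$ is a zigzag, and by symmetry so is $D'$.
\end{proof}

\subsection{Zigzags and the matching principle}

For the rest of this section $D$ is a zigzag. A completion of $U$ is called
\emph{linear} if its boundary is a chain of rational curves.

\begin{lem}\label{chains}
Every linear completion $(Y,G)$ of $U$ is joined to $(X',D')$ by blowups and blowdowns
passing only through linear completions.
\end{lem}

\begin{proof}
Choose a completion $Z$ with morphisms $\sigma:Z\to Y$ and $\sigma':Z\to X'$. We use
induction on $\operatorname{rk}\Num Z$ plus the number of blowups in $\sigma$. If
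$\sigma'$ is an isomorphism, then the boundary of $Z$ has no $(-1)$-curve, so $\sigma$
is an isomorphism too. Otherwise let $E$ be the last exceptional curve of $\sigma'$.
It is a $(-1)$-curve with at most two neighbors in the boundary. If $\sigma$ contracts
$E$ as well, we contract it in $Z$. If not, $C=\sigma(E)$ is a component of $G$, and
there are two cases.

If $\sigma$ blows up no point of $C$, then $C^2=-1$, and we contract $E$ in $Z$ and
$C$ in $Y$. Here $C\ne G$, as $U$ has nonconstant regular functions.

If $\sigma$ blows up a point $p\in C$, then $p$ is a node of $G$ or $C$ is an end of
$G$, for otherwise $E$ would have three neighbors. We replace $Y$ by its blowup at $p$.

In each case $Y$ remains linear and the induction parameter drops.
\end{proof}

\begin{sit}\label{frames}
Let $(Y,G)$ be a linear completion with boundary $G_1+\dots+G_l$. As in toric
geometry, choose vectors $u_0,\dots,u_{l+1}\in\ZZ^2$ with
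$$
\det(u_i,u_{i+1})=1\quad(0\le i\le l),\qquad
u_{i-1}+(G_i^2)\,u_i+u_{i+1}=0\quad(1\le i\le l).
$$
We call this sequence a \emph{frame}. The blowups that keep the boundary linear
correspond to inserting $u_i+u_{i+1}$ between $u_i$ and $u_{i+1}$, where $0\le i\le l$.
Blowdowns correspond to the inverse operation. Neither changes the first vector, the
last vector, or the angle swept out between them.

Fix a frame of the zigzag $D$, and let $v_i$ be the vector of $C_i$. Since
$C_0^2=C_1^2=0$, the frame has the form
\begin{equation}\label{eq-frame}
(-v_1,\,-v_2,\ v_1,\,v_2,\dots,v_{n+1}),\qquad
v_{i-1}+v_{i+1}=-w_iv_i\quad(2\le i\le n).
\end{equation}
We recall the geometric form of the Hirzebruch--Jung expansion, see
\cite[\S 2.6]{Fu} or \cite[\S 2.2]{NP}.
\begin{enumerate}
\item[(HJ)] Let $v_1,\dots,v_{n+1}\in\ZZ^2$ satisfy the relations in
\eqref{eq-frame} with all $w_i\le-2$, and let $v_1,v_2$ be a basis. Then $v_1$ and
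$v_{n+1}$ span a strictly convex cone. The $v_i$ are, in order, the lattice points on
the compact edges of the convex hull of the nonzero lattice points of this cone. In
particular, the sequence is determined by its two ends.
\end{enumerate}
Hence the frame \eqref{eq-frame} sweeps out a sector $\Sigma$ of less than a full turn.

Now let $(Y,G)$ be obtained from $(X,D)$ by blowups and blowdowns through linear
completions, and give it the frame $(u_i)$ obtained from \eqref{eq-frame} along the
way. This frame subdivides $\Sigma$. So each lattice point $v\in\Sigma$ is uniquely a
sum $v=\sum_{i=0}^{l+1}x_iu_i$ with integers $x_i\ge0$ that vanish outside a pair of
consecutive indices. We put
$$
\delta(v)=\#\Big\{e\in\Num Y:\ e\cdot G_i=x_i\ \ (1\le i\le l),\quad
e^2=-1+\sum_{i=0}^{l}x_ix_{i+1}\Big\}.
$$
For $v=u_i$ with $1\le i\le l$ these are the conditions \eqref{eq-count} for $C=G_i$.
\end{sit}

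\begin{lem}\label{delta}
The function $\delta$ on $\Sigma\cap\ZZ^2$ does not depend on $(Y,G)$.
\end{lem}

\begin{proof}
It suffices to consider one blowup $\sigma$, with exceptional curve $E$, inserting
$u_i+u_{i+1}$. Put $y=\min(x_i,x_{i+1})$. In the new frame the coefficients
$x_i,x_{i+1}$ of $v$ are replaced by $x_i-y,\ y,\ x_{i+1}-y$. As
$(x_i-y)(x_{i+1}-y)=0$, the sum of products of consecutive coefficients drops by $y^2$.
The classes having intersection $y$ with $E$ are exactly the classes $\sigma^*e-yE$.
Passing from $e$ to $\sigma^*e-yE$ lowers the square by $y^2$, and lowers by $y$ the
intersection with each component through the center. So this is a bijection between
the two sets that are counted.
\end{proof}

\begin{lem}[Matching Lemma]\label{matching}
For $2\le t\le n+1$ there is a linear completion $Y_t$ as in \ref{frames} with frame
$$
(-v_1,\dots,-v_t,\ v_{t-1},\,v_t,\dots,v_{n+1}).
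$$
For $2\le t\le n$ we have $\delta(-v_t)=\delta(v_t)=\delta_{C_t}$.
\end{lem}

\begin{proof}
Take $Y_2=X$. One blowup and one blowdown replace a segment $(-v_t,u,v_t)$ of a frame
by $(-v_t,u-v_t,v_t)$. Doing this $-w_t$ times turns $u=v_{t-1}$ into
$v_{t-1}+w_tv_t=-v_{t+1}$, and so turns $Y_t$ into $Y_{t+1}$.

On $Y_t$ the curve $F$ with vector $v_{t-1}$ has square $0$, and its neighbors are the
curves with vectors $\pm v_t$. The classes counted by $\delta(\pm v_t)$ are orthogonal
to $F$. Hence $e\mapsto F-e$ preserves their squares and interchanges the two sets.
Finally $\delta(v_t)=\delta_{C_t}$ by Lemmas \ref{count} and \ref{delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{change}]
By Lemmas \ref{sameruling} and \ref{tworulings} we may assume that $D$ and $D'$ are
zigzags, so $g=g'=0$. By Lemma \ref{chains}, $(X',D')$ inherits a frame that starts with
$-v_1$ and ends with $v_{n+1}$. Read in one of its two directions, this frame has the
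form $(-v'_1,-v'_2,v'_1,\dots,v'_{n'+1})$, where $v'_i$ is the vector of $C'_i$. Moreover
$\delta_{C'_i}=\delta(v'_i)$ for $2\le i\le n'$.

If it is read forwards, then $v'_1=v_1$ and $v'_{n'+1}=v_{n+1}$. By (HJ) we get $n'=n$
and $v'_i=v_i$, so $\Delta'\cong\Delta$.

If it is read backwards, then $v'_1=-v_{n+1}$ and $v'_{n'+1}=-v_1$. By (HJ) we get $n'=n$
and $v'_i=-v_{n+2-i}$. Thus $w'_i=w_{n+2-i}$, and $\delta_{C'_i}=\delta_{C_{n+2-i}}$ by
Lemma \ref{matching}. So $\Delta'\cong\Delta^\vee$.

The completion $Y_{n+1}$ is standard and falls under the second case. This proves the
last assertion.
\end{proof}

\section{Invariance under deformation}\label{sec-inv}

\begin{defi}[{\cite[2.1, 2.20, 3.1]{FKZ}}]\label{defeq}
A \emph{family of pairs} over an algebraic scheme $S$ is a smooth proper family of
connected surfaces $\cX\to S$ with a relative normal crossing divisor $\cD$ of constant
dual graph. The last condition means that all fibers $\cD(s)$ have the same dual graph,
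and that over each irreducible component of $S$ the irreducible components of $\cD$ cut
out those of every fiber.

A \emph{resolved completion} of a flat family $\cV\to S$ of normal surfaces is a family
of pairs $(\cX,\cD)$ with a proper $S$-morphism $\cX\setminus\cD\to\cV$ that is the
minimal resolution on every fiber. \emph{Deformation equivalence} is the equivalence
relation on normal surfaces generated by being fibers of one such family $\cV$, with a
resolved completion, over a connected base.
\end{defi}

The intermediate surfaces in a chain of deformations need not be affine, and the
boundaries need not be standard.

We say that two pairs $(Y,G)$ and $(Y',G')$ have the same \emph{type} if there are a
genus preserving bijection between the components of $G$ and $G'$ and an isometry
$\Num Y\cong\Num Y'$ matching the classes of corresponding components. Such pairs have
the same weighted graph.

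\begin{lem}\label{imitate}
If some completion of a smooth surface $U'$ has the type of a completion of $U$, then
every completion of $U'$ has the type of a completion of $U$.
\end{lem}

\begin{proof}
Any two completions of $U'$ are joined by blowups and blowdowns, and each step can be
imitated on any pair of the same type. Indeed, a blowup adds an orthogonal summand
$\ZZ E$ to the lattice and subtracts $E$ from the components through the center. So the
new type depends only on which components these are. A blowdown of a rational
$(-1)$-component $E$ replaces the lattice by $E^\perp$ and each other component $C$ by
$C+(C\cdot E)E$.
\end{proof}

\begin{lem}\label{constant}
Let $U$ be the minimal resolution of an affine ruled surface. If one fiber of a family of
pairs over a connected base $S$ has the type of a completion of $U$, then all fibers have
the same type.
\end{lem}

\begin{proof}
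Any two closed points of $S$ are joined by a chain of irreducible curves. Pulling back to
their normalizations, we may assume that $S$ is a smooth irreducible curve. The components
$\cC$ of $\cD$ are then smooth over $S$ with connected fibers. Intersection numbers of
line bundles on $\cX$ are constant on the fibers, and so are $\chi(\cO)$, $K^2$ and the
genera of the curves $\cC(s)$.

The common weighted graph of the fibers can be made standard by blowups and blowdowns.
These can be carried out on any geometric fiber, including the geometric generic fiber
$\cX(\bar\eta)$, and they produce a smooth rational curve of square $0$. By (R1) and (R3),
the lattices of all geometric fibers are unimodular of the same rank $r$.

After a finite base change, a basis of $\Num\cX(\bar\eta)$ is represented by divisors on
the generic fiber. Their closures in the smooth threefold $\cX$ give line bundles
$L_1,\dots,L_r$. On every fiber these have the same Gram matrix, of determinant $\pm1$, so
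they form a basis of $\Num\cX(s)$. The coordinates of $\cC(s)$ in this basis are
determined by the numbers $\cC(s)\cdot L_i$, which do not depend on $s$.
\end{proof}

\begin{proof}[Proof of the `only if' part of Theorem \ref{main}]
Let $U$ be the minimal resolution of $V$. Apply Lemmas \ref{constant} and \ref{imitate}
alternately along a chain of deformations from $V$ to $V'$. We find that $(X',D')$ has the
type of some completion of $U$. Being standard is a condition on weights and genera, so
this completion of $U$ is standard. It has genus $g'$, and by Lemma \ref{count} its
normalized extended graph is $\Delta'$. Now Theorem \ref{change} applies.
\end{proof}

\section{Families of affine ruled surfaces}\label{sec-fam}

By the last assertion of Theorem \ref{change}, the `if' part of Theorem \ref{main} is a
consequence of the following result.

\begin{prop}\label{existence}
If $g=g'$ and $\Delta\cong\Delta'$, then $V$ and $V'$ are fibers of a flat family of affine
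ruled surfaces over a smooth connected affine curve that admits a resolved completion.
\end{prop}

\subsection{Moving the centers}

We call a presentation \emph{split} if $X_0=\bB\times\PP^1$ and
$C_1=\bB\times\{\infty\}$.

\begin{lem}\label{split}
Let $(X,D)$ be a standard completion of $V$. Then $U$ has a completion with a split
presentation, whose graph and numbers $\delta_C$ arise from those of $(X,D)$ by attaching
to $C_1$ exactly $2g+1$ further vertices, each with weight $-1$ and $\delta=1$.
\end{lem}

\begin{proof}
Take a presentation of $(X,D)$. Since $B$ is affine, the $\AA^1$-bundle
$X_0\setminus(C_0\cup C_1)$ over $B$ is the total space of a line bundle $L$. As
$B\ne\bB$, we can extend $L^{-1}$ to a line bundle of degree $2g+1$ on $\bB$, and this is
very ample. By Bertini's theorem $L\cong\cO_B(-P)$, where $P$ consists of $2g+1$ distinct
points of $B$ over which $D$ has no vertical component.

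The total space of $\cO_B(-P)$ is obtained from $B\times\AA^1$ by blowing up the points
$(p,0)$, $p\in P$, and removing the proper transforms of the fibers through them. So start
with $\bB\times\PP^1$, and take as boundary the section $\bB\times\{\infty\}$ and the
fibers over $P$ and over the images of the fibers in $D_0$. Perform feather blowups at the
points $(p,0)$. Then repeat the blowups of the given presentation, all of which lie over
the total space of $L$.
\end{proof}

\begin{lem}\label{connect}
Let $(Y,G)$ and $(Y',G')$ have split presentations over curves of the same genus. Let
$C\mapsto C'$ be an isomorphism of their weighted graphs that respects $C_1$, $C_{01}$ and
the numbers $\delta_C$. Then both are fibers of a projective family of pairs over a smooth
irreducible variety $S$, in which $C$ and $C'$ lie on the same component of $\cD$ and all
fibers have presentations.
\end{lem}

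\begin{proof}
We use induction on the number $m$ of blowups for $Y$. This number is the same for $Y'$,
being $\sum\delta_C$ plus the number of vertical components not adjacent to $C_1$.

Let $m=0$. There is a smooth projective family over a smooth irreducible variety that
contains all curves of genus $g$. For $g\ge2$ one takes the tricanonically embedded curves
\cite{DeMu}, for $g=1$ the smooth plane cubics, and for $g=0$ the line. Let $S$ be the
complement of the diagonals in a fiber power of this family, with one factor for each
vertical component of $G$. The product of the curve over $S$ with $\PP^1$, with its section
at infinity and its marked fibers, is the required family.

Let $m>0$. For a vertical component $C$ let $\beta_C$ be the number of boundary blowups
centered on $C$. Then $C^2+\delta_C+\beta_C$ is $0$ if $C$ is adjacent to $C_1$, and is $-1$
otherwise. Hence $\beta_C=\beta_{C'}$. Choose $C$ to be the component created by the last
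boundary blowup for $Y$ or, if there is no boundary blowup, any mother component. Then
$\beta_C=\beta_{C'}=0$.

We single out one blowup in each presentation. If $\delta_C>0$, we take the last feather
blowups on $C$ and on $C'$. Their exceptional curves meet the boundary only on $C$ and $C'$,
so they contain no later center. If $\delta_C=0$, we take the blowups creating $C$ and $C'$.
Again the exceptional curves contain no later center. In both cases the two blowups can
therefore be postponed to the end. They are of the same kind, and their centers lie on
corresponding components. Omitting them, we get two pairs to which the induction hypothesis
applies. Let $(\cX,\cD)\to S$ be the resulting family.

If the two centers are nodes, they lie on a section $\cC\cap\tilde\cC$, where $\cC$ and
$\tilde\cC$ are components of $\cD$, and we blow up this section. Otherwise both are points
of the variety $S_1$ obtained from a component $\cC$ by removing all the other components.
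This variety is smooth and irreducible. We pull back the family to $S_1$ and blow up the
diagonal section. In either case we add the exceptional divisor to the boundary exactly
when the postponed blowups are boundary blowups.
\end{proof}

\subsection{Simultaneous contraction}

It remains to pass from the resolutions to the affine surfaces. We combine an argument of
Zariski \cite{Za} with the usual way of blowing down deformations of rational singularities,
cf.\ \cite{Wa}.

\begin{lem}\label{contract}
Let $(\cX,\cD)$ be a projective family of pairs over a smooth connected affine curve $T$,
all of whose fibers have presentations. Put $\cU=\cX\setminus\cD$. Then
$\cV=\Spec\cO(\cU)$ is a flat family of affine ruled surfaces over $T$, with fibers
$\Spec\cO(\cU(t))$ and with resolved completion $(\cX,\cD)$.
\end{lem}

\begin{proof}
Let $A$ be an effective divisor with support $\cD$ whose coefficients decrease rapidly with
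the distance from $C_{01}$ in the dual graph. Since $C_{01}^2=0$, the divisor $A$ has positive
degree on every boundary curve of every fiber. So $\cO_A(A)$ is ample. For $j\gg0$ the maps
$$
H^1(\cX,\cO((j-1)A))\to H^1(\cX,\cO(jA))
$$
are therefore surjective. Being maps of finite $\cO(T)$-modules, they are eventually
bijective. Then all sections of $\cO_A(jA)$ lift to $\cX$, so $\cO(jA)$ is globally generated
for $j\gg0$. This yields a proper morphism $\cU\to\AA^N\times T$. Consequently $\cV$ is of
finite type, $\cU\to\cV$ is proper, and $M=H^1(\cU,\cO)$ is a finite $\cO(\cU)$-module. Also
$\cV$ is flat over $T$, since $\cO(\cU)$ is torsion free over $\cO(T)$.

Fix $t\in T$ and write $W=\cU(t)$. A complete curve in $W$ misses $C_{01}$ and $C_1$, so it is
a feather component. It met the boundary when it was created, so it contains a later center
and has square $\le-2$. Thus the proper map $W\to\Spec\cO(W)$ contracts only finitely many
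curves, none of them a $(-1)$-curve. It is therefore the minimal resolution of a normal affine
surface, to which the ruling of $W$ descends.

Next we show that $H^1(W,\cO)=0$. The surface $Y=\cX(t)\setminus C_{01}$ is $\PP^1$-fibered
over an affine curve. So $H^1(Y,\cO)=0$ by (R2), and $H^2$ vanishes for all coherent sheaves on
$Y$. Hence $H^1(Z,\cO_Z)=0$ for every closed subscheme $Z\subseteq Y$. This applies to the
infinitesimal neighborhoods of the fibers of the proper map $W\to\Spec\cO(W)$. The claim
follows from the theorem on formal functions \cite[III.11.1]{Ha}.

Finally, shrink $T$ so that the ideal of $t$ has a generator $z$. There is an exact sequence
$$
\cO(\cU)\xrightarrow{\,z\,}\cO(\cU)\to\cO(W)\to M\xrightarrow{\,z\,}M\to H^1(W,\cO)=0 .
$$
A surjective endomorphism of a noetherian module is injective. So
$\cO(\cU)/z\cO(\cU)=\cO(W)$, that is, $\cV(t)=\Spec\cO(W)$.
\end{proof}

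\begin{proof}[Proof of Proposition \ref{existence}]
The added vertices of $\Delta$ are exactly those of weight $-1$, and $C_1$ is its only
non-extremal vertex of weight $0$ unless $\Delta=[[0,0]]$. After renumbering, we thus have an
isomorphism $\G_D\cong\G_{D'}$ that respects $C_1$, $C_{01}$ and the numbers $\delta_C$. By
Lemmas \ref{split} and \ref{connect}, the minimal resolutions $U$ and $U'$ have completions that
are fibers of one family over an irreducible variety $S$. Join the two points of $S$ by an
irreducible curve \cite[\S 6]{Mu}, and pull back the family to an affine open part $T$ of its
normalization that still covers both points. Lemma \ref{contract} gives a family over $T$ that
has $\Spec\cO(U)=V$ and $\Spec\cO(U')=V'$ among its fibers.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
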